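\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[margin=22mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\lat}[1]{\lfloor#1\rceil}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}

\title{Multivariate Erd\H{o}s--Kac laws for arbitrary generalised polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

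\begin{document}
\maketitle

\begin{abstract}
Yip proved that the numbers of prime factors of Beatty sequences $\floor{\alpha_in+\beta_i}$ are asymptotically independent Gaussians when the ratios of their slopes are irrational. We determine the joint limit law for every finite family of integer-valued generalised polynomials, that is, functions of one or several integer variables built from real constants, addition, multiplication and arbitrarily nested floors. No irrationality, independence or Diophantine hypothesis is made.

Outside a set of density zero, the domain splits into finitely many pieces. On each piece the limit is Gaussian, with an integer covariance matrix which counts common irreducible factors. We deduce a necessary and sufficient condition, in terms of densities modulo primes, for convergence to the standard Gaussian. The main new tool is a Hilbert irreducibility theorem, with a power saving, for the lattice points which follow a polynomial orbit in a nilpotent group.
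\end{abstract}

\section{Introduction}

Let $\omega(n)$ and $\Omega(n)$ count the prime factors of an integer $n$ without and with multiplicity, with $\omega(0)=\Omega(0)=0$. Write $[N]=\{1,\dots,N\}$ and $\LL=\log\log N$. We say that $g_1,\dots,g_k\colon\Z^\nu\to\Z$ obey the \emph{standard law} if, for $n$ uniform in $[N]^\nu$, the vector
\begin{equation}\label{standard}
\left(\frac{\omega(g_1(n))-\LL}{\sqrt\LL},\dots,\frac{\omega(g_k(n))-\LL}{\sqrt\LL}\right)
\end{equation}
converges in distribution to $\mathcal N(0,I_k)$ as $N\to\infty$.

Erd\H{o}s and Kac~\cite{EK} proved that the sequence $n$ obeys the standard law. Integer polynomials were treated by Halberstam~\cite{Hal} and Tanaka~\cite{Tan}, and El-Baz, Loughran and Sofos~\cite{ELS} gave a multivariate theorem for sequences which are sufficiently well distributed in arithmetic progressions. For sequences involving a floor function, Banks and Shparlinski~\cite{BS} handled $\floor{\alpha n+\beta}$, and Crn\v{c}evi\'c, Hern\'andez, Rizk, Sereesuchart and Tao~\cite{CHRST} handled the pair $n,\floor{\alpha n}$ with $\alpha$ irrational. The last two results are contained in the following theorem.

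\begin{thm}[Yip~\cite{Yip}, Theorem 1.5]\label{yip}
If $\alpha_1,\dots,\alpha_k>0$ have pairwise irrational ratios and $\beta_1,\dots,\beta_k\in\R$, then the sequences $\floor{\alpha_in+\beta_i}$ obey the standard law.
\end{thm}

Yip also conjectured the standard law for the integer part of a real polynomial with an irrational non-constant coefficient~\cite[Conjecture 1.7]{Yip}. A quadratic case has since been established.

\begin{thm}[Alexandru, Borgwardt, Faltin and Petritakis~\cite{ABFP}, Theorem 1.1]\label{abfp}
For every irrational $\alpha>0$, the sequence $\floor{\alpha n^2}$ obeys the standard law.
\end{thm}

We extend Theorem~\ref{yip} to all expressions that can be formed with floor functions. As in Bergelson and Leibman~\cite{BL}, a \emph{generalised polynomial} on $\Z^\nu$ is a function obtained from the coordinates and real constants by finitely many additions, multiplications and floors. Examples are $n\floor{\alpha n}+1$ and $\floor{\alpha n\floor{\beta n^2}}^3+\floor{\gamma n}$. Densities will be taken along the cubes $[N]^\nu$.

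\begin{thm}\label{main}
Let $g_1,\dots,g_k\colon\Z^\nu\to\Z$ be generalised polynomials. Then $\mathbb N^\nu$ can be partitioned into a set of density zero and finitely many \emph{pieces} of positive density, with the following property. On each piece $B$ there is a factorisation
\[
g_i(n)=c_i\prod_{a=1}^r q_a(n)^{e_{ia}}\qquad(n\in B,\ i\in[k]),
\]
where $r\ge0$, the $q_a$ are integer-valued generalised polynomials, $c_i\in\Q$ and $e_{ia}\in\Z_{\ge0}$. Put $\kappa_{ij}=\#\{a:e_{ia}e_{ja}>0\}$. For $n$ uniform in $B\cap[N]^\nu$ and $N\to\infty$, we have:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\big((\omega(q_a(n))-\LL)/\sqrt\LL\big)_{a\in[r]}$ converges in distribution to $\mathcal N(0,I_r)$, and likewise with $\Omega$ for $\omega$;
\item $\big((\omega(g_i(n))-\kappa_{ii}\LL)/\sqrt\LL\big)_{i\in[k]}$ converges in distribution to $\mathcal N(0,\kappa)$;
\item the probability that a prime $p$ divides both $g_i(n)$ and $g_j(n)$ tends to a limit $\delta^B_{ij}(p)$, and if $c_ic_j\ne0$ then
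\[
\sum_{p\le x}\delta^B_{ij}(p)=\kappa_{ij}\log\log x+O(1).
\]
\end{enumerate}
\end{thm}

The pieces are needed, and the factorisation need not be visible in the formula defining $g_i$. For example, put $m=\floor{\sqrt2n}$. Then $\floor{2\sqrt2nm+\frac12}-3n^2$ equals $(m-n)(m+n)$ when $(\sqrt2n-m)^2\le\frac12$, which happens with density $1/\sqrt2$, and equals $m^2-n^2-1$ otherwise.

Theorem~\ref{main} gives an exact local criterion for the standard law.

\begin{cor}\label{local}
Let $g_1,\dots,g_k$ be integer-valued generalised polynomials, and let $\delta_{ij}(p)$ be the density of the set on which $p$ divides both $g_i$ and $g_j$. The standard law holds if and only if no $g_i$ is constant on a set of positive density and, for all $i,j$,
\[
\sum_{p\le x}\delta_{ij}(p)=(1_{i=j}+o(1))\log\log x\qquad(x\to\infty).
\]
\end{cor}

Each $\delta_{ij}(p)$ is a limit for a fixed prime, so no uniformity in $p$ has to be checked. We record two consequences.

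\begin{cor}\label{equi}
Let $g_1,\dots,g_k$ be integer-valued generalised polynomials, each equidistributed modulo $p^2$ for all large primes $p$. Then \eqref{standard} converges to a finite mixture of laws of vectors $(Z_{\pi(1)},\dots,Z_{\pi(k)})$, where $Z_1,Z_2,\dots$ are independent standard Gaussians and $\pi\colon[k]\to\mathbb N$. The standard law holds if and only if $\{n:g_i(n)=\lambda g_j(n)\}$ has density zero for all $i\ne j$ and $\lambda\in\Q$.
\end{cor}

Every Beatty sequence satisfies the hypothesis, and the ratio of two of them tends to the ratio of their slopes. Thus Corollary~\ref{equi} contains Theorem~\ref{yip}, and replaces its assumption by a necessary and sufficient one. By Weyl's theorem it also contains Theorem~\ref{abfp} and Yip's conjecture. For a nested example, let $q$ be any real generalised polynomial on $\Z$ with $|q(n)|\to\infty$ outside a set of density zero. By~\cite[Theorem A]{BHS}, $\lambda q(n)$ is equidistributed modulo $1$ for all but countably many $\lambda$. Hence $\floor{\lambda q(n)}$ obeys the standard law for all but countably many $\lambda$.

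\begin{cor}\label{polybeatty}
Let $\alpha_1,\dots,\alpha_\ell\in\R$ be linearly independent over $\Q$ and let $\beta_1,\dots,\beta_\ell\in\R$. If $F_1,\dots,F_k\in\Z[x_1,\dots,x_\ell]$ are irreducible and pairwise non-proportional, then the sequences $F_i(\floor{\alpha_1n+\beta_1},\dots,\floor{\alpha_\ell n+\beta_\ell})$ obey the standard law.
\end{cor}

\textbf{Organisation of the paper.} After an outline in Section~\ref{outline}, we pass to nilpotent groups in Section~\ref{groups}. Sections~\ref{equidistribution}, \ref{hilbert} and~\ref{densities} supply the equidistribution, irreducibility and prime sum estimates. These are combined in Section~\ref{clt}, and Section~\ref{assembly} deduces the results above.

\textbf{Notation.} The letter $p$ denotes a prime, and $\vol$ is Lebesgue measure. For a vector or a polynomial map, $\|\cdot\|$ is the largest absolute value of a coefficient. Irreducible polynomials are non-constant, and irreducibility is over $\Q$ unless another field is named. All dimensions and degrees are bounded, and implied constants may depend on these bounds. Semialgebraic sets are defined by boundedly many polynomial inequalities of bounded degree, with arbitrary real coefficients. Gaussian laws may be degenerate.

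\section{Outline of the proof}\label{outline}

Consider $n\floor{\alpha n}+1$, and suppose that $\alpha$ is extremely close to a fraction with denominator $q=N^{o(1)}$. Modulo primes much smaller than $q$, the point $(n,\floor{\alpha n})$ behaves like a random point of the plane. Larger primes detect that it lies on one of about $q$ lines. On each line $xy+1$ becomes a quadratic polynomial. We need most of these quadratics to be irreducible, and to have one root modulo $p$ on average. The same two issues occur in the major arc analysis of~\cite{ABFP}.

In general, we write the generalised polynomials as ordinary polynomials in a lattice point $\eta$ which follows a flow in a nilpotent group $H$. The Green--Tao equidistribution theorem~\cite{GT} yields boundedly many scales $M_0,M_1,\dots$ and subgroups $H=H^{(0)}\supseteq H^{(1)}\supseteq\cdots$. The point $\eta$ lies in one of $M_i^{O(1)}$ cosets of $H^{(i)}$, and within a typical coset it is equidistributed to moduli up to a small power of $M_{i+1}$.

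The main step is to show that an irreducible polynomial stays irreducible on a typical coset at each level. The cosets which occur may form a very sparse set, so Hilbert's irreducibility theorem for a box is not enough. We instead cover the orbit by short polynomial curves, show that almost all of them satisfy a Bertini theorem, and apply an effective Hilbert theorem along each curve. Doing this over one suitable quadratic field also removes the effect of a possible Siegel zero.

Finally, conditionally on the coset at level $i$, the primes between roughly $M_i$ and $M_{i+1}$ make a Gaussian contribution. It is asymptotically independent of the contribution of the smaller primes, and its law does not depend on the coset. Induction on $i$ completes the proof.

\section{From floor functions to nilpotent groups}\label{groups}

Fix $D\ge1$, and a common denominator $Q$ for the terms of degree at most $D$ in the Baker--Campbell--Hausdorff formula.

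\begin{df}
A \emph{framed group} is a real Lie algebra $H$ with an ordered basis and a filtration
\[
H=H_0=H_1\supseteq H_2\supseteq\cdots,\qquad [H_a,H_b]\subseteq H_{a+b},\qquad H_{D+1}=0,
\]
such that each $H_j$ is spanned by a final segment of the basis and all structure constants lie in $Q\Z$. Its \emph{height} is the largest absolute value of a structure constant.
\end{df}

We identify $H$ with $\R^\ell$ and give it the Baker--Campbell--Hausdorff product. Each coordinate of $xy-x-y$ is an integer polynomial in the earlier coordinates of $x$ and $y$. Hence Lebesgue measure is Haar measure, $\Gamma=\Z^\ell$ is a subgroup, and the residue classes modulo $d$ are the cosets of its normal subgroup $d\Gamma$. Moreover, every $h\in H$ factors uniquely as
\[
h=\{h\}\lat h,\qquad \{h\}\in\UU:=[-\tfrac12,\tfrac12)^\ell,\qquad\lat h\in\Gamma.
\]
Most of the paper is devoted to the following statement.

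\begin{prop}\label{core}
Let $H$ be a framed group filtered by its lower central series, and let $X\colon\R^\nu\to H$ be a linear map whose image lies in no proper rational subalgebra. Let $F_1,\dots,F_k$ be pairwise non-proportional irreducible integer polynomials on $H$, and let $S\subseteq\UU$ be semialgebraic of positive volume. Choose $t\in[0,1]^\nu$ uniformly subject to $\{X(Nt)\}\in S$, and put $\eta=\lat{X(Nt)}$. Then, as $N\to\infty$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\big((\omega(F_a(\eta))-\LL)/\sqrt\LL\big)_{a\in[k]}$ converges in distribution to $\mathcal N(0,I_k)$;
\item with probability $1-o(1)$, the integer $F_1(\eta)\cdots F_k(\eta)$ is non-zero and has $\Omega-\omega=o(\sqrt\LL)$.
\end{enumerate}
\end{prop}

The link with Theorem~\ref{main} is a variant of the representation theorem of Bergelson and Leibman~\cite{BL}. We need to keep track of lattice points, so we give a direct construction.

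\begin{lem}\label{representation}
Let $g_1,\dots,g_k\colon\Z^\nu\to\Z$ be generalised polynomials. There is a unipotent group $G=\R^e$, with identity $0$ and a polynomial group law over $\Q$, in which $\Lambda=\Z^e$ is a subgroup with a bounded semialgebraic fundamental domain $\mathcal D$, such that the following holds. For some continuous homomorphism $\mathbf a\colon\R^\nu\to G$, some $\mathbf b\in G$ and some polynomials $P_i$ on $G$ with rational coefficients,
\[
\mathbf a(t)\mathbf b\in\mathcal D\,\gamma(\lceil t\rceil),\qquad g_i(n)=P_i(\gamma(n)),
\]
where $\gamma\colon\Z^\nu\to\Lambda$ is a map whose coordinates are generalised polynomials.
\end{lem}

\begin{proof}
Start with $G=\R^\nu$, $\mathcal D=(-1,0]^\nu$, $\mathbf a(t)=t$, $\mathbf b=0$ and $\gamma(n)=n$. Given a real polynomial $P$ on $G$, we enlarge the system so that $\gamma$ keeps its old coordinates and acquires $\floor{P(\gamma(n))}$ as a new one. Doing so for each floor in the expressions $\floor{g_i}=g_i$, from the inside out, proves the lemma.

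Let $G$ act on polynomials by $(h\cdot\phi)(x)=\phi(xh)$. Take a finite-dimensional invariant space $V$, defined over $\Q$, which contains $1$ and $P$. The elements of $V$ which are integer-valued on $\Lambda$ form a $\Lambda$-invariant lattice $V_\Z$. It has a basis consisting of $1$ and polynomials vanishing at $0$, so that the first coordinate of $\phi\in V$ is $\phi(0)$. Let $\Pi$ be the set of $\phi$ with all coordinates in $[0,1)$. Put
\[
G'=V\rtimes G,\qquad\Lambda'=V_\Z\rtimes\Lambda,\qquad\mathcal D'=\mathcal D\Pi,\qquad\mathbf b'=\mathbf bP,
\]
and give $\phi h\in G'$ the coordinates of $\phi$ and $h$. For $x\in\mathcal D$, $\gamma\in\Lambda$ and $\phi\in V$ we have $x\gamma\phi=(x\phi_1)(\phi_2\gamma)$, where $\gamma\cdot\phi=\phi_1+\phi_2$ is the unique decomposition with $\phi_1\in\Pi$ and $\phi_2\in V_\Z$. Thus $\mathcal D'$ is a fundamental domain. When $\phi=P$, the coordinates of $\phi_2$ are floors of polynomials in $\gamma$, and the first is $\floor{P(\gamma)}$.
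\end{proof}

\section{Equidistribution at several scales}\label{equidistribution}

\subsection{Residue classes}

\begin{df}
A map $f\colon\R^\nu\to H$ is \emph{adapted} if $f=f_1+\dots+f_D$, where $f_j$ is a homogeneous polynomial map of degree $j$ into $H_j$. A \emph{horizontal character} is a non-zero linear form on $H$ with integer coefficients which vanishes on $[H,H]$. We call $f$ \emph{$A$-dispersed} if $\max(\|\chi\|,\|\chi\circ f\|)\ge A$ for every horizontal character $\chi$.
\end{df}

Adapted maps form a group under pointwise multiplication.

\begin{lem}\label{equid}
There is $c=c(D,\ell,\nu)>0$ such that the following holds. Let $H$ have dimension $\ell$ and height at most $A^c$, and let $f$ be adapted and $A$-dispersed. For every semialgebraic $S\subseteq[-2,2]^\nu\times\UU$ and every $d\le A^c$,
\begin{equation}\label{residues}
\sum_{b\in\Gamma/d\Gamma}\Big|\vol\{t:(t,\{f(t)\})\in S,\ \lat{f(t)}\equiv b\bmod d\}-d^{-\ell}\vol S\Big|\ll A^{-c}.
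\end{equation}
For every non-zero complex polynomial $P$ on $H$ of bounded degree,
\begin{equation}\label{zariski}
\vol\{t\in[-2,2]^\nu:P(\lat{f(t)})=0\}\ll A^{-c}.
\end{equation}
\end{lem}

\begin{proof}
We use~\cite[Theorem 8.6]{GT} for equal side lengths, which is proved in~\cite{GTerr}. Consider a polynomial sequence $(g(n))_{n\in[T]^\nu}$ on a nilmanifold with a $\delta^{-1}$-rational Mal'cev basis. Suppose it is not $\delta$-equidistributed, meaning that the average of some function differs from its integral by more than $\delta$ times its Lipschitz norm. The theorem gives a horizontal character $\chi$ of size $O(\delta^{-C})$ such that, for each multi-index $\alpha\ne0$, the coefficient of $\binom n\alpha$ in $\chi\circ g$ is within $O(\delta^{-C}T^{-|\alpha|})$ of an integer. Here $C=C(D,\ell,\nu)$.

We may assume that $A$ is large. Multiplying our basis by $d$ gives an $A^{2c}$-rational Mal'cev basis for $H/d\Gamma$, whose horizontal characters are the forms $\chi/d$. Let $K=\lceil A^c\rceil$, and cut $[-2,2]^\nu$ and $\UU$ into cubes of side $1/K$. Apply the theorem to $g(n)=f(t_0+n/(KT))$ and let $T\to\infty$. The coefficients in question tend to $0$, so the nearest integers are eventually $0$. Thus, if $f$ is not $\delta$-equidistributed in $H/d\Gamma$ on a grid cube $I$, some $\chi$ has
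\[
\|\chi\|\ll\delta^{-C},\qquad\|\chi\circ f\|\ll dK^D\delta^{-C}.
\]
This is impossible for $\delta=A^{-1/(2C)}$ and small $c$.

The indicator of a grid cube $I'\subseteq\UU$ has a non-negative minorant with Lipschitz constant $O(K^2)$ and integral $(1-O(1/K))\vol I'$. Translate it on the right by a representative $b\in[0,d)^\ell$. It then defines a function on $H/d\Gamma$ of Lipschitz norm $A^{O(c)}$, by the comparison of metrics and coordinates in~\cite[Appendix A]{GT}. For small $c$ we conclude that
\[
\vol\{t\in I:\{f(t)\}\in I',\ \lat{f(t)}\equiv b\}\ge(1-O(1/K))\,d^{-\ell}\vol(I\times I').
\]
The left-hand sides and the numbers $d^{-\ell}\vol(I\times I')$ have the same sum over $I,I',b$, so their absolute differences sum to $O(1/K)$. The boundary of $S$ lies in a hypersurface of bounded degree, and the grid cubes meeting it have total volume $O(1/K)$ by~\cite{Won}. This proves \eqref{residues}.

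For \eqref{zariski}, apply a suitable $\Q$-linear map $\mathbb C\to\Q$ to the coefficients and rescale, to reduce to a primitive integer polynomial $P$. It vanishes on a proportion $O(1/p)$ of the classes modulo any prime $p$. Now use \eqref{residues} with a prime $d\asymp A^c$.
\end{proof}

\subsection{Choosing the scales}

We use a real-variable form of the notion of irrationality, and of the factorisation procedure, of Green and Tao~\cite{GTreg}.

\begin{df}
For $j\ge1$, a \emph{$j$-character} is a non-zero linear form on $H_j$ with integer coefficients which vanishes on $H_{j+1}$ and on $[H_a,H_{j-a}]$ for $0<a<j$. For adapted $f$, let $\irr(f)$ be the minimum of $\max(\|\chi\|,\|\chi\circ f_j\|)$ over all $j$ and all $j$-characters $\chi$, or $\infty$ if there are none.
\end{df}

The restriction of a horizontal character to the last $H_j$ on which it is non-zero is a $j$-character. Hence $f$ is $\irr(f)$-dispersed.

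\begin{lem}\label{scales}
Let $H,X$ be as in Proposition~\ref{core} and put $f(t)=X(Nt)$. Every sequence of $N\to\infty$ has a subsequence along which there are a fixed $J\ge0$, numbers $2=M_0\le\dots\le M_{J+1}\le N$ with $\log M_{J+1}\gg\log N$, and framed groups $H=H^{(0)}\supseteq\dots\supseteq H^{(J)}$ with lattices $\Gamma^{(i)}=\Gamma\cap H^{(i)}$, such that for $0\le i\le J$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M_i=M_{i+1}^{o(1)}$, and the height and basis vectors of $H^{(i)}$ have size at most $M_i^{O(1)}$;
\item $f=\epsilon_if^{(i)}$, where $\epsilon_i$ is adapted to $H$, $\epsilon_0=0$, $\|\epsilon_i\|\le M_i^{O(1)}$, and $f^{(i)}$ is adapted to $H^{(i)}$ with $\irr(f^{(i)})\ge M_{i+1}$;
\item if $i<J$, there is a bijection $\R^e\times H^{(i+1)}\to H^{(i)}$ of the form $(w,z)\mapsto\psi(w)z$ which, together with its inverse, is given by integer polynomials of bounded degree and size at most $M_{i+1}^{O(1)}$.
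\end{enumerate}
The implied constants may depend on the subsequence.
\end{lem}

\begin{proof}
We first describe one reduction step, for any adapted $f$ with $\irr(f)<\infty$. Take a $j$-character $\chi$ attaining the minimum. By the Euclidean algorithm, we may change the basis vectors in $H_j\setminus H_{j+1}$ by a unimodular matrix of size $(2\|\chi\|)^{O(1)}$ so that $\chi$ vanishes on all of them except the first, $\mathbf e$. Replace $H_j$ by $\ker\chi$. If $j=1$, this replaces the whole group and we discard $\mathbf e$. By the definition of a $j$-character, the result is a framed group. Put
\[
\epsilon(t)=\frac{\chi(f_j(t))}{\chi(\mathbf e)}\,\mathbf e.
\]
The part of $\epsilon^{-1}f$ of degree $j$ is $f_j-\epsilon$, so $\epsilon^{-1}f$ is adapted to the new framed group. We replace $f$ by it. When $j=1$, the map $(w,z)\mapsto(w\mathbf e)z$ from $\R\times\ker\chi$ to the old group has an integer polynomial inverse, since $w$ is the first coordinate of the product.

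Each step lowers $\sum_{j\ge1}\dim H_j$, so after boundedly many steps $\irr=\infty$. Let $A_l$ be the value of $\irr$ after $l$ steps, and let $B_l=\max(2,A_0,\dots,A_{l-1})$. All basis changes, structure constants and factors $\epsilon$ arising in the first $l$ steps have size at most $B_l^{O(1)}$.

We have $A_0\to\infty$. Indeed, the lower central series has no $j$-characters for $j\ge2$. The kernel of a $1$-character $\chi$ is a proper rational subalgebra, so $\chi\circ X\ne0$.

Pass to a subsequence on which the number of steps is constant and all ratios $\log A_l/\log B_l$ and $\log A_l/\log N$ converge in $[0,\infty]$. Let $l^*$ be the first index for which the second limit is non-zero. Let $l_0<\dots<l_J$ be the indices $l\le l^*$ for which the first limit is infinite. Then $l_0=0$, and $l_J=l^*$ because $B_{l^*}=N^{o(1)}$. Let $H^{(i)},f^{(i)}$ be the data after $l_i$ steps, and put $M_{i+1}=\min(A_{l_i},N)$. At every omitted index $l<l^*$ we have $A_l\le B_l^{O(1)}$. Hence $M_i\le B_{l_i}\le M_i^{O(1)}$ and $B_{l_i}=M_{i+1}^{o(1)}$. Composing the individual steps gives (a), (b) and (c).
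\end{proof}

\section{Hilbert irreducibility along an orbit}\label{hilbert}

In the next proposition, all data except the dimensions, degrees and implied constants may vary with $A$.

\begin{prop}\label{HIT}
Let $A\to\infty$. Let $H$ be a framed group of height at most $A^{o(1)}$, and let $f$ be adapted with $\irr(f)\ge A$. Let $E=\Q(\sqrt\Delta)$ for an integer $\Delta$ with $|\Delta|\le A^{O(1)}$, possibly a square. Let $R(h,z)$ be an integer polynomial in $h\in H$ and further variables $z$, which involves $z$ and is irreducible over $E$. Suppose that
\begin{equation}\label{heighthyp}
\|R(\lat{f(t)},\cdot)\|\le A^{O(1)}\qquad(t\in[-2,2]^\nu).
\end{equation}
Then $R(\lat{f(t)},z)$ is irreducible over $E$ for all $t\in[0,1]^\nu$ outside a set of measure $O(A^{-c'})$, for some constant $c'>0$.
\end{prop}

No bound is assumed on $\lat{f(t)}$ itself. In our application it may be far larger than any power of $A$.

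\subsection{One parameter}

\begin{lem}\label{onepar}
Let $R(m,z)$ be an integer polynomial which involves $z$ and is irreducible over $E=\Q(\sqrt\Delta)$, where $m$ is a single variable and $\Delta\in\Z$. If $M\ge\max(3,\|R\|,|\Delta|)$, then $R(l,z)$ is irreducible over $E$ for all but $O(L^{1/2}(\log M)^{O(1)})$ integers $l\in[L]$.
\end{lem}

\begin{proof}
When $E=\Q$ and $z$ is a single variable, this is a theorem of Paredes and Sasyk~\cite[Theorem 1.1]{PS}, which sharpens work of Schinzel--Zannier and Walkowiak. We reduce to that case.

Suppose that $E\ne\Q$ and that $R$ involves $z_1$. The two polynomials $R(m,z_1\pm\sqrt\Delta,z_2,\dots)$ are conjugate, non-proportional and irreducible over $E$. Their product is therefore irreducible over $\Q$. If its specialisation at $m=l$ is irreducible over $\Q$, then $R(l,z)$ is irreducible over $E$. So we may take $E=\Q$.

Now use Kronecker's substitution $z_j\mapsto Z^{b^{j-1}}$, where $b=\deg R+1$. On polynomials of degree less than $b$ in each $z_j$, it is a linear bijection onto the polynomials in $Z$ below a certain degree. Factor the image of $R$ as $R_0(m)\prod_\iota R_\iota(m,Z)$, where the $R_\iota$ are irreducible integer polynomials involving $Z$. They have size $O(M)$ by Gelfond's inequality~\cite[\S1.6]{BG}. Outside an acceptable set of $l$, we have $R_0(l)\ne0$ and all $R_\iota(l,Z)$ are irreducible. A non-trivial factorisation of $R(l,z)$ then splits the $R_\iota$ into two non-empty classes. Lift the two corresponding products through the linear bijection to $P_1(m,z)$ and $P_2(m,z)$. The polynomial $R-R_0P_1P_2$ is non-zero because $R$ is irreducible, but it vanishes at $m=l$. Each of the boundedly many splittings thus accounts for $O(1)$ values of $l$.
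\end{proof}

\subsection{The group of curves}

Let $\PP$ be the space of curves $\Phi(m)=\Phi_0+m\Phi_1+\dots+m^D\Phi_D$ with $\Phi_j\in H_j$, under the pointwise bracket. This is the Hall--Petresco group. We frame it using the basis vectors $m^j\mathbf e$, with $\mathbf e$ a basis vector in $H_j$, and the filtration whose $l$th term consists of the curves with values in $H_l$. Evaluation at an integer is a homomorphism to $H$ which takes lattice points to lattice points.

Similarly, we frame $\PP^{(2)}=\{(\Phi,\Phi'):\Phi_0=\Phi'_0\}$ using the vectors $(\mathbf e,\mathbf e)$, and $(m^j\mathbf e,0)$, $(0,m^j\mathbf e)$ for $j\ge1$. Both groups have the same height as $H$. For $L\ge1$, define the adapted map $\tilde f\colon\R^{2\nu}\to\PP$ by
\[
\tilde f(t,s)(m)=f(t+ms/L).
\]
The next lemma plays the role of the counting lemma of~\cite{GTreg}.

\begin{lem}\label{curves}
If $\irr(f)\ge A$, then $\tilde f$ and the map $(t,s,s')\mapsto(\tilde f(t,s),\tilde f(t,s'))\in\PP^{(2)}$ are $A'$-dispersed for some $A'\gg AL^{-D}$.
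\end{lem}

\begin{proof}
Characters of $\PP$ pull back to $\PP^{(2)}$, so it suffices to treat the second map. A horizontal character of $\PP^{(2)}$ has the form $\chi=\sum_{j\ge0}\chi_j(\Phi_j)+\sum_{j\ge1}\chi_j'(\Phi_j')$. By symmetry, assume that some $\chi_j$ is non-zero. Let $l\ge\max(j,1)$ be maximal with $\chi_j|_{H_l}\ne0$.

Suppose $x\in H_a$, $y\in H_b$ and $a+b=l$. Choose $0\le a'\le a$ and $0\le b'\le b$ with $a'+b'=j$. Since $[m^{a'}x,m^{b'}y]=m^j[x,y]$, we have $\chi_j([x,y])=0$. Thus $\chi_j|_{H_l}$ is an $l$-character, and either $\|\chi\|\ge A$ or $\|\chi_j\circ f_l\|\ge A$. Compose $\chi$ with our map and take the part of degrees $(l-j,j,0)$ in $(t,s,s')$. At $s=t$ it equals $\binom ljL^{-j}\chi_j(f_l(t))$. In the second case it therefore has size $\gg AL^{-D}$.
\end{proof}

We also need a Bertini theorem for these curves. Its proof uses the familiar fact that an irreducible hypersurface with a non-singular rational point is absolutely irreducible.

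\begin{lem}\label{bertini}
Let $R(h,z)$ be as in Proposition~\ref{HIT}. There is a non-zero complex polynomial $P$ on $\PP$, of bounded degree, such that $R(\Phi(m),z)$ involves $z$ and is irreducible in $E[m,z]$ for every rational $\Phi$ with $P(\Phi)\ne0$.
\end{lem}

\begin{proof}
The absolutely irreducible factors $R_\iota$ of $R$ are pairwise non-proportional and, up to scalars, form one Galois orbit over $E$. In particular they all involve $z$. Regard the coordinates of $\Phi$ as indeterminates. Let $K_0$ be an algebraic closure of $\Q(\Phi_0)$, and let $K_1=K_0(\Phi_1,\dots,\Phi_D)$.

Since $H_1=H$, the substitution $\Phi_1\mapsto\Phi(m)$ is an automorphism of $K_0[\Phi_1,\dots,\Phi_D,z,m^{\pm1}]$. So $R_\iota(\Phi(m),z)$ is irreducible in that ring. It is not divisible by $m$, so it is irreducible before $m$ is inverted, and hence in $K_1[m,z]$ by Gauss's lemma. The polynomial $R_\iota(\Phi_0,z)\in K_0[z]$ is non-constant and squarefree, so it has a non-singular zero $z_0$. Then $(0,z_0)$ is a non-singular $K_1$-rational zero of $R_\iota(\Phi(m),z)$, which is therefore absolutely irreducible.

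By Noether's theorem~\cite[Chapter V, Theorem 2A]{Sch}, a polynomial fails to be absolutely irreducible of a given degree exactly when certain integer forms in its coefficients all vanish. The forms depend only on the degree and the number of variables. Hence each $R_\iota(\Phi(m),z)$ stays absolutely irreducible when $\Phi$ is specialised outside a hypersurface of bounded degree. By Gauss's lemma, the $R_\iota(\Phi_0,z)$ are pairwise non-proportional over $K_0$. After also excluding the zeros of some of their coefficients and $2\times2$ minors, the specialised factors involve $z$ and are pairwise non-proportional. For rational $\Phi$ they still form one Galois orbit over $E$, as required.
\end{proof}

\subsection{Averaging over curves}

\begin{proof}[Proof of Proposition~\ref{HIT}]
Let $L=\floor{A^\theta}$ for a small constant $\theta>0$. Write $\xi=\{\tilde f(t,s)\}$ and $\Phi=\lat{\tilde f(t,s)}$, so that $\xi_0=\{f(t)\}$ and $\Phi_0=\lat{f(t)}$. Put
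\begin{align*}
V&=\{\xi\in\PP:\xi_0\in\UU,\ \|\xi_j\|\le L^{-j-1}\text{ for }j\ge1\},\\
V'&=\{\xi\in\PP:\xi(m)\in\UU\text{ for }m=0,\dots,D\deg R,\ \|\xi_j\|\le2^{D+1}L^{-j-1}\text{ for }j\ge1\}.
\end{align*}
Both sets lie in the unit cube of $\PP$. Writing $v=\vol V\ge L^{-O(1)}$, we have $\vol V'\ll v$. For small $\theta$ the maps in Lemma~\ref{curves} are $A^{1/2}$-dispersed. We take $\theta$ so small that the errors in Lemma~\ref{equid}, for these maps and for $f$, are $O(v^2/L)$.

Let $\mu(t)=\vol\{s\in[0,1]^\nu:\xi\in V\}$. Applying \eqref{residues} with $d=1$ in $\PP$ and in $\PP^{(2)}$ gives
\[
\int_{[0,1]^\nu}\mu=v+O(v^2/L),\qquad\int_{[0,1]^\nu}\mu^2=v^2+O(v^2/L).
\]
So $\mu(t)\ge v/2$ outside a set of measure $O(1/L)$. Outside another such set, $\{f(t)\}$ is at distance more than $D/L$ from the boundary of $\UU$. Let $\mathcal Z$ be the set of remaining $t$ for which $R(\lat{f(t)},z)$ is not irreducible over $E$. It suffices to prove $\vol\mathcal Z\ll L^{-1/3}$.

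Suppose $t\in\mathcal Z$, $\xi\in V$ and $l\in[L]$, and put $t'=t-ls/L$. Then
\[
\tilde f(t',s)(m)=\xi(m-l)\,\Phi(m-l).
\]
The curve $\xi(\cdot-l)$ belongs to $V'$, by the binomial theorem and the bound $\|\xi(m-l)-\xi_0\|\le D/L$ for $0\le m\le L$. The display is therefore the decomposition of $\tilde f(t',s)$ into its fractional and lattice parts. The lattice part takes the value $\lat{f(t)}$ at $m=l$. The map $(t,s)\mapsto(t',s)$ preserves measure, so for each $l\in[L]$,
\begin{equation}\label{shift}
\tfrac12v\vol\mathcal Z\le\vol\{(t,s)\in[-1,1]^\nu\times[0,1]^\nu:\xi\in V',\ R(\Phi(l),z)\text{ is not irreducible over }E\}.
\end{equation}

By \eqref{residues}, the pairs with $\xi\in V'$ have measure $O(v)$. For such a pair, $\Phi(m)=\lat{f(t+ms/L)}$ for $m=0,\dots,D\deg R$. Interpolation and \eqref{heighthyp} show that $R(\Phi(m),z)$ has size at most $A^{O(1)}$ as a polynomial in $m,z$. By Lemma~\ref{bertini} and \eqref{zariski}, it involves $z$ and is irreducible over $E$, except on a set of pairs of measure $O(v^2/L)$. For each remaining pair, Lemma~\ref{onepar} shows that only $O(L^{2/3})$ values of $l$ are counted in \eqref{shift}. Averaging over $l$ gives $v\vol\mathcal Z\ll v^2/L+vL^{-1/3}$.
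\end{proof}

\section{Local densities}\label{densities}

For $F\in\Z[z_1,\dots,z_\ell]$, let $\rho_F(p)$ be the proportion of $z\in\mathbb F_p^\ell$ with $F(z)=0$. If $F$ is irreducible, take an absolutely irreducible factor $P$ with lexicographically leading coefficient $1$, and let $K_F$ be the field generated by its coefficients. Then $F=b\prod_\iota P^\iota$, where $b\in\Z$ and $\iota$ runs over the embeddings of $K_F$. In particular, $F$ is reducible over a quadratic field exactly when that field is contained in $K_F$. Let $r_F(p)$ count the prime ideals of norm $p$ in $K_F$.

\begin{lem}\label{langweil}
There is a constant $C_0\ge2$, depending only on the degrees and the number of variables, with the following property. If $F$ is irreducible and $M\ge\max(2,\|F\|)$, then $|\disc K_F|\le M^{C_0}$. For $p>M^{C_0}$,
\[
\rho_F(p)=r_F(p)/p+O(p^{-3/2}),
\]
and the condition $p^2\mid F(z)$ has density $O(p^{-2})$. So does the condition $p\mid\gcd(F(z),F'(z))$, if $F'$ is irreducible and not proportional to $F$, with $\|F'\|\le M$.
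\end{lem}

\begin{proof}
By Gauss's lemma and Gelfond's inequality~\cite[\S1.6]{BG}, the coefficients of $bP$ are algebraic integers whose conjugates are all $O(M)$. Some linear combination of them with bounded integer coefficients generates $K_F$, which bounds the discriminant.

The absolute irreducibility and pairwise non-proportionality of the factors of $F$ and $F'$ are witnessed by values of Noether forms and by $2\times2$ minors. These are non-zero algebraic integers of norm at most $M^{O(1)}$ in a Galois field of bounded degree. Both properties therefore persist modulo a prime above $p>M^{C_0}$. Frobenius fixes exactly $r_F(p)$ of the reduced factors of $F$, and each of these has $p^{\ell-1}+O(p^{\ell-3/2})$ zeros in $\mathbb F_p^\ell$ by the Lang--Weil estimate~\cite{LW}. A zero of any other factor is also a zero of its Frobenius conjugate. The intersection of two distinct factors, and the singular locus of any one, have $O(p^{\ell-2})$ points. Finally, a proportion $1/p$ of the lifts of a non-singular zero are zeros modulo $p^2$.
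\end{proof}

By Page's theorem~\cite[Chapter 14]{Dav}, there is an absolute constant $0<c_0<1/2$ such that, for each $Y\ge3$, at most one quadratic field $E$ with $|\disc E|\le Y$ satisfies
\begin{equation}\label{exceptional}
\zeta_E(\beta)=0\quad\text{for some }\beta\in[1-c_0/\log Y,1).
\end{equation}

\begin{df}
A polynomial is \emph{$Y$-regular} if it is irreducible over $\Q$ and over every quadratic field, of any discriminant, satisfying \eqref{exceptional}.
\end{df}

This property is preserved when $Y$ increases. A fixed irreducible $F$ has it for all large $Y$, since $K_F$ has finitely many quadratic subfields.

\begin{lem}\label{mertens}
If $F$ is $Y$-regular and $Y\ge\max(2,\|F\|)^{C_0}$, then
\[
\sum_{Y<p\le y}\big(\rho_F(p)-1/p\big)=O(1)\qquad(y\ge Y).
\]
\end{lem}

\begin{proof}
Put $K=K_F$ and $d_K=|\disc K|\le Y$. By Lemma~\ref{langweil} we may replace $\rho_F(p)$ by $r_F(p)/p$, and assume $K\ne\Q$. Stark~\cite[Lemmas 3 and 8]{Sta} proved that a zero of $\zeta_K$ within $(4\log d_K)^{-1}$ of $1$ is real, and that a real zero within $(4[K:\Q]!\log d_K)^{-1}$ of $1$ is a zero of the zeta function of a quadratic subfield. By regularity, every non-trivial zero $\varrho$ thus satisfies $|1-\varrho|\gg1/\log Y$.

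For real $1<s\le2$, the Hadamard factorisation gives
\[
\frac{\zeta_K'}{\zeta_K}(s)+\frac1{s-1}=\sum_\varrho\frac{s-\operatorname{Re}\varrho}{|s-\varrho|^2}+O(\log Y).
\]
Since $\zeta_K'/\zeta_K<0$, the sum is $O(\log Y)$ at $s_0=1+1/\log Y$. For $1<s\le s_0$ we have $|s-\varrho|\gg|s_0-\varrho|$, so the sum is $O(\log Y)$ there too. Hence $\log((s-1)\zeta_K(s))$ varies by $O(1)$ on $(1,s_0]$. The Euler product and Chebyshev's bounds give
\[
\sum_{p\le y}r_F(p)/p=\log\zeta_K(1+1/\log y)+O(1).
\]
Subtract the case $y=Y$ and apply Mertens' estimate.
\end{proof}

\section{Estimating the characteristic function}\label{clt}

We now prove Proposition~\ref{core}, treating its data as constants. It suffices to work along a subsequence supplied by Lemma~\ref{scales}. With the notation of that lemma, put
\[
\eta(t)=\lat{f(t)},\qquad x_i(t)=\{f^{(i)}(t)\},\qquad\eta_i(t)=\lat{f^{(i)}(t)},\qquad\sigma_i(t)=\lat{\epsilon_i(t)x_i(t)}.
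\]
The middle two are formed in $H^{(i)}$, and the other two in $H$. Then
\begin{equation}\label{labels}
\eta=\sigma_i\eta_i,\qquad\{f\}=\epsilon_ix_i\sigma_i^{-1},\qquad\|\sigma_i(t)\|\le M_i^{O(1)}\quad(t\in[-2,2]^\nu).
\end{equation}
In particular $\sigma_i$ takes at most $M_{i+1}^{o(1)}$ values. Below, \emph{most $t$} means all $t\in[0,1]^\nu$ outside a set of measure $o(1)$.

\subsection{Typical cosets}

\begin{lem}\label{growth}
For each $a\in[k]$, we have $|F_a(\eta(t))|\ge N^{1/2}$ for most $t$.
\end{lem}

\begin{proof}
Expand $F_a(x^{-1}X(Nt))=\sum_jN^jP_j(t,x)$, and let $j$ be maximal with $P_j\ne0$. If $j=0$, the left-invariant vector fields given by the image of $X$ annihilate $F_a$. The fields annihilating $F_a$ form a proper rational subalgebra, so this is impossible. By Lemma~\ref{equid}, for fixed $\delta>0$ the measure of the $t$ with $|P_j(t,\{f(t)\})|\le\delta$ tends to the volume of $\{|P_j|\le\delta\}$ in $[0,1]^\nu\times\UU$. This volume tends to $0$ with $\delta$. For the other $t$ we have $|F_a(\eta)|\ge\delta N^j-O(N^{j-1})$.
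\end{proof}

For a value $\sigma$ of $\sigma_i$, let $F^{(i)}_{a,\sigma}$ be the integer polynomial $h\mapsto F_a(\sigma h)$ on $H^{(i)}$. Its size is at most $M_i^{O(1)}$. Put $Y_i=M_i^C$, with the constant $C$ so large that $Y_i\ge\max(2,\|F^{(i)}_{a,\sigma}\|)^{C_0}$ always holds and every $F_a$ is $Y_0$-regular.

\begin{df}
A value $\sigma$ of $\sigma_i$ is \emph{$i$-good} if $F^{(i)}_{1,\sigma},\dots,F^{(i)}_{k,\sigma}$ are $Y_i$-regular and pairwise non-proportional.
\end{df}

\begin{lem}\label{good}
For $0\le i\le J$, the value $\sigma_i(t)$ is $i$-good for most $t$.
\end{lem}

\begin{proof}
This is clear for $i=0$, as $\sigma_0=0$. Assume it for some $i<J$. Let $E$ be the quadratic field with $|\disc E|\le Y_{i+1}$ which satisfies \eqref{exceptional} for $Y=Y_{i+1}$, or let $E=\Q$ if there is none. Fix an $i$-good $\sigma$. Let $w(h)$ be the first component of the inverse map in Lemma~\ref{scales}(c), and put
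\[
R_a(h,z)=F_a\big(\sigma\,\psi(w(h))\,z\big)\qquad(h\in H^{(i)},\ z\in H^{(i+1)}).
\]
Up to a polynomial change of coordinates and the addition of unused variables, $R_a$ is $F^{(i)}_{a,\sigma}$. So the $R_a$ are pairwise non-proportional, and they are irreducible over $E$ because $Y_i\le Y_{i+1}$.

If $\sigma_i(t)=\sigma$, then $\sigma\psi(w(\eta_i))$, $\eta$ and $\sigma_{i+1}$ lie in the same left coset of $\Gamma^{(i+1)}$. In that case
\begin{equation}\label{translate}
R_a(\eta_i(t),z)=F^{(i+1)}_{a,\sigma_{i+1}(t)}(\gamma z)
\end{equation}
for some $\gamma\in\Gamma^{(i+1)}$ independent of $a$. If some $R_a$ does not involve $z$, it follows that $|F_a(\eta)|=|F_a(\sigma_{i+1})|\le N^{o(1)}$ whenever $\sigma_i(t)=\sigma$. By Lemma~\ref{growth}, we may discard all such $\sigma$ together.

For the remaining $\sigma$, apply Proposition~\ref{HIT} to $f^{(i)}$ with $A=M_{i+1}$. Condition \eqref{heighthyp} holds because $w(\eta_i)=w(\sigma_i^{-1}\sigma_{i+1})$ has size at most $M_{i+1}^{O(1)}$ on all of $[-2,2]^\nu$, by \eqref{labels}. Also, Gauss's lemma shows that the $R_a$ are pairwise non-proportional over $\Q(h)$. We apply \eqref{zariski} to a non-zero $2\times2$ minor of coefficients for each pair. We find that the $R_a(\eta_i(t),z)$ are irreducible over $E$ and pairwise non-proportional, outside a set of measure $O(M_{i+1}^{-c''})$ for some constant $c''>0$. Summed over the at most $M_{i+1}^{o(1)}$ choices of $\sigma$, this measure is $o(1)$.

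By \eqref{translate}, for most $t$ the polynomials $F^{(i+1)}_{a,\sigma_{i+1}(t)}$ are pairwise non-proportional and irreducible over $E$. Any quadratic field over which one of them factors has discriminant at most $Y_{i+1}$ in absolute value, by Lemma~\ref{langweil}. It differs from $E$, so it does not satisfy \eqref{exceptional} for $Y=Y_{i+1}$. Thus these polynomials are $Y_{i+1}$-regular.
\end{proof}

\subsection{One range of primes at a time}

Let $u\to\infty$ so slowly that $u\le\LL^{1/4}$ and $u^2\log M_i\le\log M_{i+1}$ for all $i$. Put $y_i=M_i^{1/u}$. Then $y_0<2$, $y_1\to\infty$ and $Y_i\le y_{i+1}$ for large $N$. Also
\begin{equation}\label{last}
\sum_{p\le y_{J+1}}1/p=\LL+O(\log u).
\end{equation}
As $|F_a(\eta)|\le N^{O(1)}$, a non-zero $F_a(\eta)$ has $O(u)$ prime factors exceeding $y_{J+1}$, counted with multiplicity.

Let $\mathbb P$ and $\E$ refer to the distribution of $t$ in Proposition~\ref{core}. The event $\{f(t)\}\in S$ has measure $\vol S+o(1)$, so properties of most $t$ have probability $1-o(1)$. Fix a level $i$. By \eqref{labels}, the part of this event on which $\sigma_i=\sigma$ is
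\[
\{t\in[0,1]^\nu:\epsilon_i(t)x_i(t)\sigma^{-1}\in S\},
\]
which is given by a semialgebraic condition on $(t,x_i(t))$. Call $\sigma$ \emph{typical} if it is $i$-good and this set has measure at least $M_{i+1}^{-c/2}$, with $c$ as in Lemma~\ref{equid}. By Lemma~\ref{good}, $\sigma_i$ is typical with probability $1-o(1)$. By \eqref{residues}, for typical $\sigma$,
\begin{equation}\label{conditional}
\sum_{b\bmod d}\Big|\mathbb P(\eta_i\equiv b\bmod d\mid\sigma_i=\sigma)-d^{-\dim H^{(i)}}\Big|\ll M_{i+1}^{-c/2}\qquad(d\le M_{i+1}^c).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{core}(a)]
Fix $\tau\in\R^k$, with Euclidean length $|\tau|$, and put
\[
W_p=\frac1{\sqrt\LL}\sum_a\tau_a\Big(1_{p\mid F_a(\eta)}-\frac1p\Big),\qquad T(y)=\sum_{p\le y}W_p,\qquad\lambda_i=\frac1\LL\sum_{y_i<p\le y_{i+1}}\frac1p.
\]
We claim that, for $0\le i\le J$,
\begin{equation}\label{recursion}
\E e^{\ii T(y_{i+1})}=e^{-\lambda_i|\tau|^2/2}\,\E e^{\ii T(y_i)}+o(1).
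\end{equation}
It suffices to prove this conditionally on $\sigma_i=\sigma$, uniformly for typical $\sigma$. Then $F_a(\eta)=F^{(i)}_{a,\sigma}(\eta_i)$. As in Billingsley's proof~\cite{Bil} of the Erd\H{o}s--Kac theorem, we compare moments with an independent model. Define $W_p^*$ by replacing $\eta_i\bmod p$ with a uniform residue class, independently for each $p$, and let $T^*(y)=\sum_{p\le y}W_p^*$.

Let $y\le y_{i+1}$. For fixed $l$, the $l$th power of $T(y)-\E T^*(y)$ is a sum of at most $y^l$ bounded terms. Each depends only on $\eta_i$ modulo a squarefree $d\le y^l\le M_{i+1}^{o(1)}$. By \eqref{conditional}, its conditional mean equals that of $(T^*(y)-\E T^*(y))^l$ up to $o(1)$.

An integer polynomial of bounded degree has $\rho_F(p)\ll1/p$ unless $p$ divides all its coefficients, in which case $\rho_F(p)=1$. So the $W_p^*$ have total variance $O(1)$, and each is $O(\LL^{-1/2})$. It follows that $\E\exp(2|T^*(y)-\E T^*(y)|)=O(1)$, and that the centred moment of order $2l$ is $O((2l)!\,4^{-l})$. Expand $e^{\ii x}$ with remainder at most $x^{2l}/(2l)!$, and let first $N$ and then $l$ tend to infinity. This gives
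\begin{equation}\label{model}
\E\big(e^{\ii T(y)}\mid\sigma_i=\sigma\big)=\E e^{\ii T^*(y)}+o(1)\qquad(y\le y_{i+1}).
\end{equation}

The increment $T^*(y_{i+1})-T^*(y_i)$ is independent of $T^*(y_i)$. We compute its mean and variance. Only $O(u)$ primes $p>y_i$ divide the content of some $F^{(i)}_{a,\sigma}$, and $\sum_{y_i<p\le Y_i}1/p\ll\log u$. For $p>Y_i$, Lemmas~\ref{langweil} and~\ref{mertens} apply because $\sigma$ is $i$-good. Hence the mean is $O(u/\sqrt\LL)=o(1)$ and the variance is $\lambda_i|\tau|^2+o(1)$. The summands are independent and uniformly $o(1)$, so
\[
\E e^{\ii(T^*(y_{i+1})-T^*(y_i))}=e^{-\lambda_i|\tau|^2/2}+o(1).
\]
Using \eqref{model} at both $y_i$ and $y_{i+1}$ proves \eqref{recursion}.

Since $T(y_0)=0$, iteration and \eqref{last} give $\E e^{\ii T(y_{J+1})}\to e^{-|\tau|^2/2}$. By Lemma~\ref{growth}, with probability $1-o(1)$ the variable $T(y_{J+1})$ differs from $\sum_a\tau_a(\omega(F_a(\eta))-\LL)/\sqrt\LL$ by $O(u/\sqrt\LL)$. L\'evy's continuity theorem completes the proof.
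\end{proof}

\subsection{Repeated prime factors}

\begin{proof}[Proof of Proposition~\ref{core}(b)]
Non-vanishing follows from Lemma~\ref{growth}, and the primes above $y_{J+1}$ contribute $O(u)$. Consider the primes in $(y_i,y_{i+1}]$, conditionally on a typical value $\sigma$ of $\sigma_i$. Write $\prod_aF^{(i)}_{a,\sigma}=bF$ with $b\in\Z$ and $F$ primitive of degree $e$. The factor $b$ contributes $O(u)$ of these primes, with multiplicity.

For $p>e$, the condition $p^{e+1}\mid F(z)$ has density $O(p^{-2})$. To see this, choose a direction on which the top-degree form of $F\bmod p$ does not vanish. On each line in that direction, $F$ restricts to a polynomial $P\in\Z_p[x]$ which is non-zero modulo $p$. For $x\in\Z_p$ we have $|P(x)|_p=\prod|x-\alpha|_p$, the product being over the roots with $|\alpha|_p\le1$. If $p^{e+1}\mid P(x)$, then $|x-\alpha|_p<1/p$ for some root. This confines $x$ to at most $e$ classes modulo $p^2$.

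Fix $K>e$. By \eqref{conditional}, outside an event of probability $O(1/K)+o(1)$, no prime $p>K$ in our range has $p^{e+1}\mid F(\eta_i)$. The condition $p^2\mid F(z)$ has density $O(1/p)$ for every $p$, and $O(p^{-2})$ for $p>Y_i$ by Lemma~\ref{langweil}. So the expected number of primes in our range with $p^2\mid F(\eta_i)$ is $O(\log u)$. The primes $p\le K$ occur only when $i=0$. There $F$ is fixed, and their multiplicities are bounded in probability by \eqref{conditional}, since $F$ vanishes on a null subset of $\Z_p^{\dim H}$. Apply Markov's inequality, and let first $N$ and then $K$ tend to infinity.
\end{proof}

\section{Proofs of the main results}\label{assembly}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{representation}, and write $\mathbf b^{-1}\mathbf a(t)\mathbf b=\exp X(t)$ with $X$ linear. Let $H$ be the smallest rational subalgebra containing the image of $X$, identified with a subgroup of $G$ by the exponential map. Choose a rational basis compatible with its lower central series. After multiplying this basis by a sufficiently divisible integer, $H$ is a framed group with $\Gamma\subseteq\Lambda$.

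The sets $S_\sigma=\{x\in\UU:\mathbf bx\in\mathcal D\sigma\}$, for $\sigma\in\Lambda$, are semialgebraic and partition $\UU$. Only finitely many are non-empty. If $t$ is uniform in $(0,1]^\nu$, then $n=\lceil Nt\rceil$ is uniform in $[N]^\nu$, and
\begin{equation}\label{dictionary}
\gamma(n)=\sigma\lat{X(Nt)}\qquad\text{whenever }\{X(Nt)\}\in S_\sigma.
\end{equation}
Thus $\gamma(n)$ lies in one of finitely many cosets $\mathcal C$ of $H$. By Lemma~\ref{equid}, the set $B=\{n\in\mathbb N^\nu:\gamma(n)\in\mathcal C\}$ has density $\sum_{\sigma\in\mathcal C\cap\Lambda}\vol S_\sigma$. The pieces are those $B$ of positive density.

Each $\mathcal C$ is an affine space over $\Q$, so we may factor $P_i|_{\mathcal C}=c_i\prod_aQ_a^{e_{ia}}$ with the $Q_a$ irreducible and pairwise non-proportional. We take all $e_{ia}=0$ if $c_i=0$. Scale the $Q_a$ so that $h\mapsto Q_a(\sigma h)$ has integer coefficients for each of the finitely many relevant $\sigma$. Extend $Q_a$ to a polynomial on $G$ and let $q_a(n)=\floor{Q_a(\gamma(n))}$. The floor has no effect on $B$.

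Part (i) follows from \eqref{dictionary} and Proposition~\ref{core}, applied to each $S_\sigma$ of positive volume. Part (b) of that proposition also gives
\[
\omega(g_i(n))=\sum_{a:\,e_{ia}>0}\omega(q_a(n))+o(\sqrt\LL)
\]
with probability $1-o(1)$, which proves (ii).

For (iii), Lemma~\ref{equid} shows that $\lat{X(Nt)}$ equidistributes to every fixed modulus, conditionally on each $S_\sigma$ of positive volume. So the limits exist. By Lemma~\ref{langweil}, for large $p$ the number $\delta^B_{ij}(p)$ is a fixed convex combination, over $\sigma$, of
\[
\sum_{a:\,e_{ia}e_{ja}>0}\rho_{Q_a(\sigma\,\cdot)}(p)+O(p^{-2}).
\]
Sum over $p$ using Lemma~\ref{mertens}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{local}]
The standard law fails if some $g_i$ is constant on a set of positive density, so assume that none is. Then $c_i\ne0$ and $\kappa_{ii}\ge1$ on every piece. By Theorem~\ref{main}(iii), the stated condition says that the density-weighted average of the matrices $\kappa$ is $I_k$. As their entries are non-negative, this means that $\kappa=I_k$ on every piece, which implies the standard law. Conversely, tightness of \eqref{standard} forces $\kappa_{ii}=1$ on every piece. If some piece had $\kappa_{ij}=1$ with $i\ne j$, the limit would give positive mass to a hyperplane.
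\end{proof}

\begin{proof}[Proof of Corollary~\ref{equi}]
Each level set of $g_i$ has density zero, and $\delta_{ii}(p)=1/p$ for large $p$. As above, $\kappa_{ii}=1$ on every piece, so there $g_i=c_iq_{\pi(i)}^e$ for some index $\pi(i)$ and some $e\ge1$. If $e\ge2$, equidistribution modulo $p^2$ gives $\delta^B_{ii}(p)\ll p^{-2}$, contrary to Theorem~\ref{main}(iii). Hence $g_i=c_iq_{\pi(i)}$, and the limit has the stated form. It is standard unless $\pi(i)=\pi(j)$ on some piece with $i\ne j$, in which case $g_i$ and $g_j$ are proportional on that piece. Conversely, if $g_i=\lambda g_j$ on a set of positive upper density, then $\lambda\ne0$ and $\omega(g_i)-\omega(g_j)$ is bounded on that set. This rules out the standard law.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{polybeatty}]
The map $h\mapsto h\cdot\alpha$ is injective on $\Z^\ell$. So the group $\{h\in\Z^\ell:h\cdot\alpha\in\Z\}$ is trivial or cyclic, and for large $p$ the condition $h\cdot\alpha\in p\Z$ forces $h\in p\Z^\ell$. The closure of $\Z\alpha$ in $\R^\ell/p\Z^\ell$ then contains $\Z^\ell/p\Z^\ell$. By the Kronecker--Weyl theorem, $(\floor{\alpha_jn+\beta_j})_{j\in[\ell]}$ is equidistributed modulo $p$. In particular, each level set of each of our sequences has upper density $O(1/p)$, hence density zero. Lemmas~\ref{langweil} and~\ref{mertens} verify the remaining condition of Corollary~\ref{local}.
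\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} gives no rate of convergence, and no universal rate is possible: by~\cite[Theorem 1.8]{Yip}, convergence can be arbitrarily slow even for the integer part of one real polynomial. In our proof, the first scale $M_1$ may tend to infinity arbitrarily slowly.

We have not treated prime arguments. This would require an analogue of \eqref{conditional} for primes at every scale, on average over $d$. We expect the same structure to persist.

\begin{conj}
For $\nu=1$, Theorem~\ref{main} holds with $\mathbb N$ replaced by the set of primes and density by relative density.
\end{conj}

\end{document}
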